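# A short proof of local class field theory for primarily quasilocal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chipchakov proved that strictly primarily quasilocal fields admit local class field theory, with a reciprocity law and a Hasse symbol. We give a short proof of these theorems, in all characteristics and with no assumption on roots of unity. It does not use the structure theory of division algebras over such fields. The one delicate step, a statement about two norm groups, follows from Hilbert's Theorem 90 and the factorization of $1+T+\dots+T^{p-1}$.

## 1. Introduction

### Notation and definitions

All extensions of a field $E$ lie in a fixed separable closure. We write $G(M/E)$ for a Galois group and $N(M/E)=N_{M/E}(M^*)$ for a norm group. Let $\Omega(E)$ be the set of finite abelian extensions of $E$, and $\Omega_p(E)$ the subset of those of $p$-power degree. Let $E(p)$ be the maximal $p$-extension, and $P(E)$ the set of primes $p$ with $E(p)\ne E$. For an abelian group $A$, we write $A[n]$ for its $n$-torsion, $A_p$ for its $p$-primary part, and $A^{(I)}$ for the direct sum of copies of $A$ indexed by $I$.

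The field $E$ is **$p$-quasilocal** if
$$\operatorname{Br}(L/E)=\operatorname{Br}(E)[p]\quad\text{for every cyclic extension }L/E\text{ of degree }p. \tag{Q}$$
It is **strictly primarily quasilocal** (strictly PQL) if, for every $p\in P(E)$, it is $p$-quasilocal and $\operatorname{Br}(E)_p\neq0$.

Condition (Q) is the one in the abstract of [C1]. The body of [C1] asks instead that every such $L$ embed in, or equivalently split, every central division $E$-algebra of index $p$. The two definitions agree by Merkurjev's theorem that $\operatorname{Br}(E)[p]$ is generated by classes of index $p$, for any field $E$ [M, §4, Theorem 2]. The original proof makes the same translation [C2, proof of Theorem 3.1]. We make no other use of Merkurjev's theorem.

The field $E$ **admits local class field theory** (LCFT) if $M\mapsto N(M/E)$ is injective on $\Omega(E)$ and, for all $M_1,M_2\in\Omega(E)$,
$$N(M_1M_2/E)=N(M_1/E)\cap N(M_2/E),\qquad N(M_1\cap M_2/E)=N(M_1/E)\,N(M_2/E).$$
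It **admits local $p$-CFT** if the same holds on $\Omega_p(E)$.

For $p\in P(E)$, fix an $\mathbb F_p$-basis $I_p$ of $\operatorname{Br}(E)[p]$. For a finite abelian group $G$, put
$$G^{\mathrm{Br}}=\bigoplus_{p\in P(E)}G_p^{(I_p)}.$$
When $I_p$ is infinite, the "direct product" in [C1] means this restricted product, as in statement (7.1) there. This reading is forced already for $[M:E]=p$, where $E^*/N(M/E)\cong\operatorname{Br}(E)[p]$. Restriction maps and characters are applied to such sums componentwise.

### The theorems

**Theorem A** (Chipchakov [C1, Theorems 1.1–1.3]).

1. *Strictly PQL fields admit LCFT. Conversely, a field $E$ admitting LCFT is strictly PQL if, for every prime $p$, the group $\operatorname{Br}(E)[p]$ is generated by cyclic algebras of degree $p$.*
2. *If $E$ is strictly PQL, then $E^*/N(M/E)\cong G(M/E)^{\mathrm{Br}}$ for all $M\in\Omega(E)$. More precisely, there are surjective homomorphisms $(\ ,M/E):E^*\to G(M/E)^{\mathrm{Br}}$ with kernel $N(M/E)$, such that $(a,M/E)|_K=(a,K/E)$ whenever $E\subseteq K\subseteq M$.*
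3. *For $E$ strictly PQL and $p\in P(E)$, let $E_p/E$ be a $\mathbb Z_p$-extension, except that $E_2=E(2)$ if $E$ is formally real. A family as in (2) is determined by its members $(\ ,\Gamma/E)$ with $\Gamma$ contained in some $E_p$.*

We also prove the finer version for one prime.

**Theorem B** (Chipchakov [C1, Theorems 3.1, 3.2]). *Let $p\in P(E)$ and let $E$ be $p$-quasilocal. There are homomorphisms*
$$(\ ,M/F):F^*\to G(M/F)^{(I_p)},\qquad F\in\Omega_p(E),\ M\in\Omega_p(F),$$
*such that:*

- *(i) $(\ ,M/F)$ is surjective with kernel $N(M/F)$;*
- *(ii) $(a,M/F)|_K=(a,K/F)$ for $F\subseteq K\subseteq M$;*
- *(iii) $(a,M/F)=(N_{F/E}\,a,M/E)$ if $M\in\Omega_p(E)$.*

*Given a $\mathbb Z_p$-extension $E_\infty/E$, such a system is determined by its members $(\ ,\Gamma/E)$ with $\Gamma\subset E_\infty$. If $\operatorname{Br}(E)_p\ne0$, then $E$ admits local $p$-CFT.*

Both theorems will follow from a statement free of choices. Let $X(M/E)=\operatorname{Hom}(G(M/E),\mathbb Q/\mathbb Z)$. Let $(\chi,a)\in\operatorname{Br}(E)$ be the class of the cyclic algebra attached to a character $\chi$ and an element $a\in E^*$.

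**Theorem C.** *If $E$ is $p$-quasilocal and $M\in\Omega_p(E)$, then*
$$r_{M/E}:E^*/N(M/E)\longrightarrow\operatorname{Hom}\bigl(X(M/E),\operatorname{Br}(E)\bigr),\qquad a\longmapsto\bigl(\chi\mapsto(\chi,a)\bigr),$$
*is an isomorphism.*

### Previous work and what is new

The only earlier proof of Theorems A and B that I know is Chipchakov's. It has three layers.

- **Structure theory** [C2, Theorems 3.1 and 4.1], imported as [C1, Proposition 2.2]. This covers cyclicity and splitting fields of division algebras, divisibility of the Brauer group, and inheritance of $p$-quasilocality by finite $p$-extensions. Its crucial step is the identity $E^*=N(K/E)N(L/E)$ for distinct cyclic extensions of degree $p$ [C2, Lemma 4.3]. The proof of that identity occupies Sections 5 and 6 of [C2] and uses function fields of Brauer–Severi varieties.
- **Inductions on norm groups** [C1, §4], which give the correspondence and the reciprocity law.
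- **Construction of the symbol** from bases of Galois groups [C1, §§6–7]. Independence of the basis is checked on generators of the automorphism group, by computations with tensor products of cyclic algebras.

What is new here is the proof, which assumes no result of [C1] or [C2].

- The two-norm identity is proved by a short descent inside $(KL)^*/K^*$ (Lemma 2). This is the main new argument.
- The rest of the structure theory is replaced by two brief statements on corestriction (Lemma 1 and Proposition 4). Schur indices, divisibility of $\operatorname{Br}(E)_p$ and the structure of formally real quasilocal fields are not needed.
- Theorem C takes one diagram. The symbol is then given by a formula, so there is no change of basis to check. Its uniqueness takes one paragraph.

Several ideas are inherited. The central role of the two-norm identity is Chipchakov's discovery. His paper [C2] also uses Hilbert 90 repeatedly, combines Teichmüller's theorem with the nilpotence of $\sigma-1$, and contains the induction of Lemma 3 for cyclic algebras. Our proof of the easy converse in Theorem A(1) is essentially that of [C1, Proposition 3.3]. Describing the symbol by $\chi((a,M/E))=\operatorname{inv}(\chi,a)$ is classical for local fields [S, XIV §1].

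## 2. Standard facts

For a field $F$, let $X(F)$ be the group of continuous characters of its absolute Galois group, with values in $\mathbb Q/\mathbb Z$. For $\chi\in X(F)$, let $F_\chi$ be the cyclic extension cut out by $\chi$, and $\chi_L$ the restriction of $\chi$ to an extension $L$.

Besides Hilbert's Theorem 90, we use the following facts, valid over every field. See [S, XIV §1] and [NSW, Chapters I and II].

**(F1)** The pairing $X(F)\times F^*\to\operatorname{Br}(F)$ given by $(\chi,a)$ is bilinear and natural in $F$. The map $a\mapsto(\chi,a)$ has kernel $N(F_\chi/F)$ and image $\operatorname{Br}(F_\chi/F)$.

**(F2)** Corestriction is transitive in towers. For $L/F$ finite separable,
$$\operatorname{cor}\circ\operatorname{res}=[L:F],\qquad \operatorname{cor}(\chi_L,y)=(\chi,N_{L/F}\,y).$$
If $L/F$ is Galois, then $\operatorname{cor}\circ\sigma=\operatorname{cor}$ for $\sigma\in G(L/F)$.

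**(F3)** If $L/F$ is cyclic with group $C$, every $C$-invariant element of $\operatorname{Br}(L)$ or of $X(L)$ is a restriction from $F$.

For Brauer groups, (F3) is Teichmüller's theorem. Both cases follow from the Hochschild–Serre sequence, since the obstructions lie in $H^3(C,L^*)\cong H^1(C,L^*)=0$ and $H^2(C,\mathbb Q/\mathbb Z)=0$.

By (F1), condition (Q) says that $(\chi,E^*)=\operatorname{Br}(E)[p]$ for every $\chi\in X(E)$ of order $p$.

## 3. Extensions of degree $p$

Throughout this section, $E$ is $p$-quasilocal.

**Lemma 1.** *If $L/E$ is cyclic of degree $p$, then $\operatorname{cor}:\operatorname{Br}(L)_p\to\operatorname{Br}(E)_p$ is injective.*

*Proof.* Let $\sigma$ generate $G(L/E)$. It suffices to show that the kernel $V$ of $\operatorname{cor}$ on $\operatorname{Br}(L)[p]$ is zero. The group $V$ is $\sigma$-stable, and $(\sigma-1)^p=0$ on it. So if $V\neq0$, it contains an invariant element $\beta\ne0$. By (F3), $\beta=\operatorname{res}b$ for some $b\in\operatorname{Br}(E)$. Then $pb=\operatorname{cor}\beta=0$, and (Q) gives $\beta=0$, a contradiction. ∎

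**Lemma 2.** *If $K\ne L$ are cyclic extensions of $E$ of degree $p$, then $E^*=N(K/E)\,N(L/E)$.*

*Proof.* Put $M=KL$. Choose generators $\sigma$ of $G(M/K)$ and $\tau_1$ of $G(M/L)$. For $0\le i\le p-1$, put $\tau_i=\sigma^{i-1}\tau_1$ and let $L_i$ be its fixed field. Thus $L_1=L$, and $K,L_0,\dots,L_{p-1}$ are the $p+1$ intermediate fields of degree $p$. For any two distinct fields $F,F'$ in this list, $N_{M/F}$ restricts to $N_{F'/E}$ on $F'$.

Choose $\chi$ with $E_\chi=K$. For $y\in L_k^*$ we have $\operatorname{cor}(\chi_{L_k},y)=(\chi,N_{L_k/E}\,y)$. So Lemma 1 and (F1) give
$$N_{L_k/E}\,y\in N(K/E)\ \Longrightarrow\ y\in N(M/L_k). \tag{1}$$

Write the group $A=M^*/K^*$ additively, with $\bar x$ the class of $x$. Consider its commuting endomorphisms
$$d_i=1-\tau_i,\qquad N_i=1+\tau_i+\dots+\tau_i^{p-1}.$$
They have three properties.

**(a) $N_k=\prod_{i\ne k}d_i$.**

The element $1+\sigma+\dots+\sigma^{p-1}$ kills $A$. Hence $A$ is a $\mathbb Z[\zeta]$-module, where $\zeta=e^{2\pi\sqrt{-1}/p}$ acts as $\sigma$. Now substitute $T=\tau_k$ in
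$$1+T+\dots+T^{p-1}=\prod_{j=1}^{p-1}(1-\zeta^jT).$$

**(b) Every element of $\ker d_k$ has a representative in $L_k^*$.**

Suppose $z=x/\tau_k(x)$ lies in $K^*$. Then $N_{K/E}\,z=N_{M/L_k}z=1$. Since $\tau_k|_K$ generates $G(K/E)$, Hilbert 90 gives $z=w/\tau_k(w)$ with $w\in K^*$. Thus $x/w\in L_k^*$.

**(c) $\ker d_k\cap d_1A\subseteq N_kA$ for $k\neq1$.**

By (b), an element of the intersection has a representative $y\in L_k^*$. It has the form $y=z\cdot x/\tau_1(x)$ with $z\in K^*$ and $x\in M^*$. Applying $N_{M/L_1}$ gives $N_{L_k/E}\,y=N_{K/E}\,z$. By (1), $y\in N(M/L_k)$.

Now let $c\in E^*$. Since $N_{L_0/E}\,c=c^p\in N(K/E)$, implication (1) gives $c=N_{M/L_0}x$ for some $x\in M^*$. By (a),
$$d_1\cdots d_{p-1}\bar x=N_0\bar x=\bar c=0.$$
We remove factors one at a time. Suppose $d_1\cdots d_k\bar x=0$ with $2\le k\le p-1$. By (c) and (a),
$$d_1\cdots d_{k-1}\bar x\ \in\ \ker d_k\cap d_1A\ \subseteq\ N_kA\ \subseteq\ d_0d_1\cdots d_{k-1}A.$$
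So $d_1\cdots d_{k-1}(\bar x-d_0\bar u)=0$ for some $u\in M^*$. Replacing $x$ by $x\,\tau_0(u)/u$ preserves $N_{M/L_0}x=c$ and lowers $k$ by one.

We may therefore assume $d_1\bar x=0$. By (b), $x=zy$ with $z\in K^*$ and $y\in L^*$. Hence
$$c=N_{M/L_0}(zy)=N_{K/E}(z)\,N_{L/E}(y).\qquad∎$$

The next lemma concerns abelian groups only.

**Lemma 3.** *Let $f:Y\times H\to B$ be a bilinear map of abelian groups. Suppose $f(\psi,H)=B[p]$ for every $\psi\in Y$ of order $p$. Then $f(\psi,H)=B[n]$ for every $\psi\in Y$ of $p$-power order $n$.*

*Proof.* Clearly $f(\psi,H)\subseteq B[n]$, and we may assume $n>p$. Let $b\in B[n]$. By induction on $n$, $pb=f(p\psi,h)$ for some $h\in H$. Then
$$b-f(\psi,h)\in B[p]=f\bigl(\tfrac np\psi,H\bigr)\subseteq f(\psi,H).\qquad∎$$

**Proposition 4.** *Let $L/E$ be cyclic of degree $p$. Then $L$ is $p$-quasilocal. If $X(L)$ has an element of $p$-power order $n$, then $\operatorname{cor}:\operatorname{Br}(L)[n]\to\operatorname{Br}(E)[n]$ is bijective.*

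*Proof.* For $\psi\in X(L)$ of $p$-power order $n$, put $J(\psi)=\operatorname{cor}(\psi,L^*)\subseteq\operatorname{Br}(E)[n]$. We claim that $J(\psi)=\operatorname{Br}(E)[n]$. By Lemma 3, we may assume $n=p$.

Let $\sigma$ generate $G(L/E)$. Since $(\sigma\psi,\sigma y)=\sigma(\psi,y)$, fact (F2) gives $J(\sigma\psi)=J(\psi)$. Hence $J((\sigma-1)\psi)\subseteq J(\psi)$. As $(\sigma-1)^p\psi=0$, we may replace $\psi$ by the last nonzero $(\sigma-1)^j\psi$, and so assume that $\psi$ is invariant.

By (F3), $\psi=\chi_L$ for some $\chi\in X(E)$. By (F2), $J(\psi)=(\chi,N(L/E))$. Since $p\chi\in X(L/E)$, there are two cases.

- If $\chi$ has order $p^2$, then $J(\psi)\supseteq(\chi,E^{*p})=(p\chi,E^*)=\operatorname{Br}(E)[p]$.
- If $\chi$ has order $p$, then $E_\chi\ne L$ because $\chi_L\ne0$. Lemma 2 and (F1) give $J(\psi)=(\chi,E^*)=\operatorname{Br}(E)[p]$.

This proves the claim. By Lemma 1, $\operatorname{cor}$ maps $\operatorname{Br}(L)[n]$ injectively into $\operatorname{Br}(E)[n]$. By the claim, the subgroup $(\psi,L^*)$ already maps onto $\operatorname{Br}(E)[n]$. So the map is bijective and $(\psi,L^*)=\operatorname{Br}(L)[n]$. For $n=p$, the last equality is condition (Q) for $L$. ∎

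## 4. Proof of Theorem C

The map $r_{M/E}$ is well defined by (F1) and transitivity of norms. We argue by induction on $[M:E]$, for all $p$-quasilocal base fields at once. The case $M=E$ is trivial.

Otherwise choose $L\subseteq M$ of degree $p$ over $E$, and put $B=\operatorname{Br}(E)$. The exact sequence $0\to X(L/E)\to X(M/E)\to X(M/L)\to0$ gives the lower row of the diagram
$$
\begin{array}{ccccccccc}
&&L^*/N(M/L)&\xrightarrow{N_{L/E}}&E^*/N(M/E)&\to&E^*/N(L/E)&\to&1\\[3pt]
&&\big\downarrow{\scriptstyle \operatorname{cor}\circ\, r_{M/L}}&&\big\downarrow{\scriptstyle r_{M/E}}&&\big\downarrow{\scriptstyle r_{L/E}}\\[3pt]
0&\to&\operatorname{Hom}(X(M/L),B)&\to&\operatorname{Hom}(X(M/E),B)&\to&\operatorname{Hom}(X(L/E),B).
\end{array}
$$
The rows are exact, and the diagram commutes by (F2).

The right vertical map is bijective by (F1) and (Q).

By Proposition 4, $L$ is $p$-quasilocal, so $r_{M/L}$ is bijective by induction. Let $n$ be the exponent of $X(M/L)$. This group has an element of order $n$, so $\operatorname{cor}:\operatorname{Br}(L)[n]\to B[n]$ is bijective, again by Proposition 4. Hence the left vertical map is bijective.

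By the snake lemma, $r_{M/E}$ is bijective. ∎

## 5. Proof of Theorems A and B

### 5.1. The symbols of Theorem B

Put $D=(\mathbb Q_p/\mathbb Z_p)^{(I_p)}$. The basis $I_p$ identifies $\operatorname{Br}(E)[p]$ with $D[p]$. Since $D$ is divisible, this identification extends to a homomorphism $\operatorname{inv}_E:\operatorname{Br}(E)_p\to D$. The extension is injective because it is injective on $p$-torsion. For $F\in\Omega_p(E)$, put
$$\operatorname{inv}_F=\operatorname{inv}_E\circ\operatorname{cor}_{F/E}:\operatorname{Br}(F)_p\to D.$$
The extension $F/E$ is a tower of cyclic extensions of degree $p$. By Proposition 4 and Lemma 1, $F$ is $p$-quasilocal and $\operatorname{inv}_F$ is injective.

Let $M\in\Omega_p(F)$, and let $n$ be the exponent of $G(M/F)$. We may assume $n>1$. Then every field in the tower, including $F$, has a character of order $p$. So Proposition 4 gives $\operatorname{inv}_F(\operatorname{Br}(F)[p])=D[p]$.

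Lemma 3 therefore applies to the pairing $\operatorname{inv}_F(\chi,a)$. Taking $\chi$ of order $n$ shows that the injection $\operatorname{inv}_F:\operatorname{Br}(F)[n]\to D[n]$ is onto. Theorem C and duality for finite abelian groups now give
$$F^*/N(M/F)\ \cong\ \operatorname{Hom}(X(M/F),\operatorname{Br}(F))\ \cong\ \operatorname{Hom}(X(M/F),D)\ =\ G(M/F)^{(I_p)}.$$
Define $(a,M/F)$ to be the image of $a$. It is characterized by
$$\chi\bigl((a,M/F)\bigr)=\operatorname{inv}_F(\chi,a)\qquad\text{for all }\chi\in X(M/F). \tag{2}$$

Property (i) holds by construction. Property (ii) holds because the right side of (2) does not depend on $M$. Property (iii) holds because, by (F2),
$$\operatorname{inv}_F(\chi_F,a)=\operatorname{inv}_E(\chi,N_{F/E}\,a)\qquad\text{for all }\chi\in X(M/E).$$

### 5.2. The symbols of Theorem A

Let $E$ be strictly PQL and $M\in\Omega(E)$, with $M\neq E$. For each prime $p$ dividing $[M:E]$, put $M_p=M\cap E(p)$. Define
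$$(a,M/E)=\bigl((a,M_p/E)\bigr)_p\ \in\ \bigoplus_pG(M_p/E)^{(I_p)}=G(M/E)^{\mathrm{Br}}.$$
These maps are compatible with restriction, by (ii). Each is surjective, because its components are surjective and their targets have pairwise coprime finite exponents.

The kernel is $\bigcap_pN(M_p/E)$, which contains $N(M/E)$. Conversely, if $a$ lies in this intersection, then $a^{[M:M_p]}\in N(M/E)$ for every $p$. The integers $[M:M_p]$ have greatest common divisor $1$, so $a\in N(M/E)$. This proves Theorem A(2).

### 5.3. The correspondence

Let $E$ be strictly PQL. Given $M_1,M_2\in\Omega(E)$, put $M=M_1M_2$. By Theorem A(2), for every intermediate field $K$ of $M/E$, the group $N(K/E)$ is the inverse image of $G(M/K)^{\mathrm{Br}}$ under the surjection $(\ ,M/E)$.

On subgroups of $G(M/E)$, the operation $H\mapsto H^{\mathrm{Br}}$ preserves intersections and products. It is injective because $I_p\ne\emptyset$ for every prime $p$ dividing $[M:E]$. Taking inverse images under a surjection has the same three properties. Finally, $K\mapsto G(M/K)$ is injective, and it turns composita into intersections and intersections into products. Hence $E$ admits LCFT.

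The same argument on $\Omega_p(E)$, using (i) and (ii), proves the last assertion of Theorem B.

### 5.4. Uniqueness

**Lemma 5.** *Let $F$ be $p$-quasilocal, $F_\infty/F$ a $\mathbb Z_p$-extension, and $I$ a set. Let $\theta_M,\theta'_M:F^*\to G(M/F)^{(I)}$, for $M\in\Omega_p(F)$, be two families of homomorphisms that kill $N(M/F)$ and are compatible with restriction. If they agree for all $M\subset F_\infty$, they agree for all $M$.*

*Proof.* For $\chi\in X(F)_p$ and $a\in F^*$, put
$$\delta(\chi,a)=\chi(\theta_M(a))-\chi(\theta'_M(a)),$$
where $M\in\Omega_p(F)$ contains $F_\chi$. This is independent of $M$ and bilinear. We must show that $\delta=0$. Taking $M=F_\chi$ shows that $(\chi,a)=0$ implies $\delta(\chi,a)=0$.

By hypothesis, $\delta$ vanishes for $\chi$ in the character group $Z\cong\mathbb Q_p/\mathbb Z_p$ of $F_\infty/F$. Since $Z$ is divisible, $X(F)_p=Z\oplus Z'$ for some subgroup $Z'$. It remains to treat $\psi\in Z'$.

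Let $a\in F^*$, and choose $\omega\in Z$ of the same order as $\psi$. Apply Theorem C to the extension with character group $\langle\omega\rangle\oplus\langle\psi\rangle$. It gives $b\in F^*$ with
$$(\omega,b)=(\psi,b)=(\psi,a).$$
Thus $(\psi,a/b)=0$ and $(\psi-\omega,b)=0$. Therefore $\delta(\psi,a)=\delta(\psi,b)=\delta(\omega,b)=0$. ∎

A family as in Theorem A(2) is determined by its members of prime-power degree. If $E_p/E$ is a $\mathbb Z_p$-extension, Lemma 5 shows that the members of $p$-power degree are determined by those inside $E_p$. If $E_p=E(p)$, there is nothing to prove. This gives Theorem A(3).

Now suppose that two systems as in Theorem B agree for all finite $\Gamma/E$ in $E_\infty$. By Lemma 5, they agree over the base field $E$. Let $F\in\Omega_p(E)$. Each $F\Gamma$ lies in $\Omega_p(E)$, so by (iii) the systems agree on $F\Gamma/F$. These are the finite layers of the $\mathbb Z_p$-extension $FE_\infty/F$. By Lemma 5 again, the systems agree over $F$. This completes the proof of Theorem B.

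### 5.5. The converse in Theorem A(1)

Suppose that $E$ admits LCFT. Let $p\in P(E)$, and let $\psi\in X(E)$ have order $p$. Since $N(E_\psi/E)\ne N(E/E)=E^*$, fact (F1) gives $\operatorname{Br}(E)_p\ne0$.

We show that $E_\psi$ splits every class $(\chi,a)$ with $\chi$ of order $p$. This is clear if $E_\chi=E_\psi$. Otherwise $E_\chi\cap E_{\chi-\psi}=E$. By LCFT we can then write $a=a_1a_2$ with $(\chi,a_1)=0$ and $(\chi-\psi,a_2)=0$. Hence
$$(\chi,a)=(\chi,a_2)=(\psi,a_2)\in\operatorname{Br}(E_\psi/E).$$
If these classes generate $\operatorname{Br}(E)[p]$, it follows that $\operatorname{Br}(E_\psi/E)=\operatorname{Br}(E)[p]$. So $E$ is strictly PQL, and Theorem A is proved. ∎

## References

[C1] I. D. Chipchakov, *Primarily quasilocal fields and 1-dimensional abstract local class field theory*, arXiv:math/0506515.

[C2] I. D. Chipchakov, *On the residue fields of Henselian valued stable fields*, J. Algebra 319 (2008), 16–49; arXiv:math/0412544.

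[M] A. S. Merkurjev, *Brauer groups of fields*, Comm. Algebra 11 (1983), 2611–2624.

[NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[S] J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.
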